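\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{para}[1]{\par\medskip\noindent\refstepcounter{theorem}\thetheorem.\ \textbf{#1}\ }{\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\bt}{\mathbf t}
\newcommand{\p}{\mathfrak p}
\newcommand{\Jet}{\operatorname{Jet}}
\newcommand{\qf}{\operatorname{qf}}
\newcommand{\Ra}{$\Rightarrow$}

\begin{document}
\title{Differentially large fields without characteristic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le\'on S\'anchez and Tressl on power series solutions of differential equations over large fields, and of all their algebraic characterisations of differential largeness, in any finite number of commuting derivations. The twisted Taylor morphism is obtained by solving a triangular system. A single application of Dickson's lemma replaces both the theory of characteristic sets and the Ritt--Raudenbush basis theorem.
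\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Pop's \textit{large} fields \cite{Pop} are those over which one smooth rational point on an irreducible variety forces the rational points to be Zariski dense. They are also the fields $K$ that are existentially closed (e.c.) in $K((s))$. Le\'on S\'anchez and Tressl \cite{LST} carried this notion over to fields of characteristic $0$ with $m\geq 1$ commuting derivations. Their \textit{differentially large} fields are described by ten equivalent conditions in \cite[4.3]{LST}. The central one asks that $K$ be e.c., as a differential field, in $K((\bt))$, where $\bt=(t_1,\dots,t_m)$. The passage from algebraic to differential solutions in their work is expressed by the following result \cite[Introduction and 3.5]{LST}.

\medskip\noindent
\textbf{Theorem.} \textit{Suppose the field underlying the differential field $K$ is large and e.c.\ in a field $L$. Then every differentially finitely generated $K$-algebra with a $K$-algebra homomorphism to $L$ has a differential $K$-algebra homomorphism to $K[[\bt]]$.}

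\medskip
The proof in \cite{LST} rests on two pieces of machinery. The first is the twisted Taylor morphism, which is built from the classical one through a composition law verified by a multi-index computation \cite[3.2--3.4]{LST}. Ng \cite{Ng} has since extended this construction to Hurwitz series and identified its universal property. The second is Tressl's Structure Theorem \cite{Tressl} (see also \cite[Statement 5]{Trushin}), which is proved with characteristic sets. The characterisations call in addition on the Ritt--Raudenbush basis theorem, the differential Nullstellensatz and fields of definition. For one derivation there is a reduction to finitely generated algebras, but it fails for $m\geq 2$, see \cite[Section 2]{LSTord}.

Here we prove the Theorem (in \ref{main}) and the equivalence of all ten conditions (in \ref{char}) without assuming any of these results. We keep the plan of \cite{LST}, which is to lift a point to power series, specialise it to $K$, and lift again. The simplification lies in the steps.
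\begin{enumerate}[(a)]
\item The derivatives of a power series at $0$ can be prescribed freely, and they determine the series. This yields the lifting with no formula, no twisting and no check of multiplicativity. See \ref{interpolation} and \ref{lift}.
\item Dickson's lemma produces two surjections whose composite is visibly injective. That the composite is bijective is the Structure Theorem. That the second map is bijective gives the finite presentation for which the basis theorem was needed. See \ref{structure}.
\item No derivations have to be extended to $L$, because an ultrapower of $K$ already carries them. The Nullstellensatz and fields of definition give way to a remark on linear independence. See \ref{main} and \ref{jets}.
\end{enumerate}
The outside input consists of Hilbert's basis theorem, Dickson's lemma, \L o\'s's theorem and the facts about pure fields listed in \ref{large}. As a by-product, \ref{algebraic} recovers the preservation of differential largeness under algebraic extensions in a few lines.

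The ideas have predecessors. For trivial derivations on $K$, (a) is the classical Taylor argument used by Seidenberg \cite{Seidenberg}. In general, the statement \ref{lift} is contained in \cite{LST} and \cite{Ng}, and only its proof differs. In (b), rankings and separants come from Ritt and Kolchin \cite{Kolchin}. Sorting derivatives by algebraic dependence on their predecessors is the method of leaders of Pierce \cite{Pierce}, which also appears in \cite[Section 6]{LST}. Pavlov, Pogudin and Razmyslov \cite{PPR} removed characteristic sets from the proofs of the analytic theorems of Ritt and Seidenberg by a different route, an induction on the number of derivations.

\section{Preliminaries}

\noindent
Rings are commutative with $1$ and fields have characteristic $0$. A differential ring carries commuting derivations $\delta_1,\dots,\delta_m$, where $m\geq 1$, and $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_m^{\alpha_m}$ for $\alpha\in\N^m$. Throughout, $K$ is a differential field. A \textbf{$K$-point} of a $K$-algebra is a $K$-algebra homomorphism to $K$; it is a \textbf{differential $K$-point} if it respects the derivations. We write $S_h$ for $S[1/h]$, and $L((\bt))$ for the fraction field of $L[[\bt]]$.

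\begin{para}{Existentially closed extensions.}\label{ec}
We say that $K$ is \textbf{e.c.\ as a field} in a domain $B\supseteq K$ if each finite system of polynomial equations and inequations over $K$ that is solvable in $B$ is solvable in $K$. Allowing differential polynomials defines \textbf{e.c.\ as a differential field}. Both notions are transitive. If $B$ is a field, equations suffice, since $Q\neq 0$ can be replaced by $yQ=1$. So, by Hilbert's basis theorem, $K$ is e.c.\ as a field in a field $L$ just if all finitely generated $K$-subalgebras of $L$ have $K$-points.
\end{para}

\begin{para}{Large fields.}\label{large}
We use three standard facts that do not involve derivations. For the first two see \cite[Proposition 1.1]{Pop} and \cite[Lemma 5.3.1]{Jarden}.
\begin{enumerate}[(i)]
\item $K$ is large if and only if it is e.c.\ in the Laurent series field $K((s))$.
\item $K$ is large if and only if each absolutely irreducible $F\in K[X,Y]$ having a zero in $K^2$ with $\partial F/\partial Y\neq 0$ has infinitely many zeros in $K^2$. This is a first-order condition, so ultrapowers of large fields are large.
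\item Let $A$ be a finitely generated $K$-algebra and a domain. Then $A_g$ is smooth for some $g\neq0$. Hence, if $K$ is e.c.\ in $A$, then $A$ has a smooth $K$-point. Conversely, if $K$ is large and $A$ has a smooth $K$-point, then by definition every $A_g$ with $g\neq 0$ has a $K$-point, so $K$ is e.c.\ in $\qf(A)$.
\end{enumerate}
\end{para}

\begin{lemma}\label{ultra}
Let $K$ be large and e.c.\ as a field in a field $L$. Then $L$ embeds over $K$ into an ultrapower $K^*$ of $K$, and $K$ is e.c.\ as a field in $L((\bt))$.
\end{lemma}

\begin{proof}
Choose a $K$-point $\varphi_E$ of $K[E]$ for each finite $E\subseteq L$, and an ultrafilter containing the sets $\{E: c\in E\}$ for all $c\in L$. Then $c\mapsto(\varphi_E(c))_E$ embeds $L$ into the resulting ultrapower $K^*$. Now $K$ is e.c.\ in $K^*$, which is large and hence e.c.\ in $K^*((s))\supseteq L((s))$. So $K$ is e.c.\ in $L((s))$. Repeating this, $K$ is e.c.\ in $L((t_1))\cdots((t_m))\supseteq L((\bt))$.
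\end{proof}

\begin{para}{Differential varieties and jets.}\label{jets}
This paragraph serves only condition \ref{char}(x). As in \cite{LST}, a differential variety $V$ over $K$ has its points in a universal differential field $\U$ and is given as a differential subvariety of a quasi-projective $K$-variety. Let $V$ be $K$-irreducible with generic point $a$, written in the coordinates of an affine chart over $K$. Its $r$-th jet $\Jet_rV$ is the $K$-irreducible algebraic variety with generic point $(\delta^\alpha a)_{|\alpha|\leq r}$. The function fields of the jets thus form a chain with union $K\langle a\rangle$.

The Kolchin closure of a set of $K$-rational points is defined over $K$. Indeed, in an affine chart, write $Q\in\U\{x\}$ as $\sum c_jQ_j$ with $Q_j\in K\{x\}$ and with the $c_j$ linearly independent over $K$. If $Q$ vanishes at a $K$-rational point, then so does each $Q_j$. Consequently $V(K)$ is Kolchin dense in $V$ as soon as it meets every nonempty $K$-open subset of $V$.
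\end{para}

\section{The Structure Theorem}

\noindent
In this section we prove the one finiteness statement that is needed. The terminology follows \cite[2.3]{LST}.

\begin{definition}
A differentially finitely generated $K$-algebra $S$ is \textbf{composite} if it is a domain and a polynomial ring $S=A[Y]=A\otimes_KK[Y]$ over a finitely generated $K$-subalgebra $A$. The set $Y$ may be infinite, and $A$ need not be closed under the derivations.
\end{definition}

\begin{theorem}\label{structure}
Let $\p$ be a differential prime ideal of $R=K\{x_1,\dots,x_n\}$ and let $S=R/\p$. There are a finite set $F\subseteq\p$ and some $H\in R\setminus\p$, with residue $h\in S$, such that $S_h$ is composite and $S_h=(R/[F])_H$. Here $[F]$ is the differential ideal generated by $F$.
\end{theorem}

\begin{proof}
List the variables $\delta^\alpha x_i$ as $u_1,u_2,\dots$ in the lexicographic order of $(|\alpha|,i,\alpha)$, and put $R_k=K[u_1,\dots,u_k]$. Each $\delta_j$ preserves this order and moves every variable to a later one. So the chain rule and induction on $|\beta|$ give
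\[
\delta^\beta P\in\frac{\partial P}{\partial u_k}\,u_l+R_{l-1}
\qquad\text{if } P\in R_k,\ \ u_l=\delta^\beta u_k,\ \ \beta\neq0. \tag{$*$}
\]

Denote residues modulo $\p$ by a bar. Call $u_k$ \textit{bound} if $\bar u_k$ is algebraic over $\qf(\bar R_{k-1})$, and \textit{free} otherwise. For bound $u_k$, take a nonzero polynomial over $\bar R_{k-1}$ of least degree with root $\bar u_k$, and lift it to $P_k\in\p\cap R_k$. Since the characteristic is $0$, minimality gives $H_k:=\partial P_k/\partial u_k\notin\p$.

Dickson's lemma says that a subset of $\N^m$ has only finitely many minimal elements in the product order. Hence there is an $N$ such that every bound variable has the form $\delta^\beta u_k$ with $u_k$ bound and $k\leq N$. Let $H\in R_N$ be the product of the $H_k$ for these $k$, and let $F$ be a finite set of generators of the ideal $\p\cap R_N$ of $R_N$. Put $A=(\bar R_N)_h$, let $Y$ be the set of free variables $u_l$ with $l>N$, and consider the natural maps
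\[
A[Y]\longrightarrow (R/[F])_H\longrightarrow S_h .
\]
The second map is onto. So is the first, because its image contains every $u_l$, by induction on $l$. This is clear if $l\leq N$ or $u_l$ is free. Otherwise $u_l=\delta^\beta u_k$ with $u_k$ bound and $k\leq N<l$. Then $\delta^\beta P_k\in[F]$, so $(*)$ gives $H_ku_l\in R_{l-1}+[F]$, and $H_k$ is invertible in $A$.

The composite is injective, because for $u_l\in Y$ the residue $\bar u_l$ is transcendental over $\qf(\bar R_{l-1})$, which contains $A$ and the residues of the earlier members of $Y$. Therefore both maps are isomorphisms.
\end{proof}

\begin{corollary}\label{points}
Let $L$ be a differential field extension of $K$.
\begin{enumerate}[(i)]
\item If $K$ is e.c.\ in $L$ as a field, then every differentially finitely generated $K$-subalgebra of $L$ has a $K$-point.
\item If $K$ is e.c.\ in $L$ as a differential field, then every such subalgebra has a differential $K$-point.
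\item If every composite $K$-subalgebra of $L$ has a differential $K$-point, then $K$ is e.c.\ in $L$ as a differential field.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $a\in L^n$ and apply \ref{structure} to $S=K\{a\}$, so that $S\subseteq S_h=A[Y]\subseteq L$.

(i) Take a $K$-point of $A$ and send $Y$ to $0$.

(ii) The system $F=0,\ H\neq0$ is solved by $a$, hence by some $b\in K^n$. Evaluation at $b$ is a differential $K$-point of $(R/[F])_H=S_h$.

(iii) A differential $K$-point of $S_h$ maps $a$ to a tuple in $K^n$ that satisfies all differential equations over $K$ satisfied by $a$.
\end{proof}

\section{The Taylor morphism}

\noindent
For a differential field $L$, the \textbf{natural derivations} of $L[[\bt]]$ and $L((\bt))$ are given by
\[
\delta_j\Bigl(\sum_\beta b_\beta\bt^\beta\Bigr)=\sum_\beta\delta_j(b_\beta)\,\bt^\beta+\frac{\partial}{\partial t_j}\sum_\beta b_\beta\bt^\beta .
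\]
They commute and extend the derivations of $L$. We always use these derivations, and we need only one property of them.

\begin{lemma}\label{interpolation}
For every family $(c_\alpha)_{\alpha\in\N^m}$ in $L$ there is exactly one $f\in L[[\bt]]$ with $(\delta^\alpha f)(0)=c_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
If $f=\sum b_\beta\bt^\beta$, then $(\delta^\alpha f)(0)$ is $\alpha!\,b_\alpha$ plus an expression in the $b_\beta$ with $|\beta|<|\alpha|$ and their derivatives. So the equations can be solved for the $b_\alpha$, uniquely, by recursion on $|\alpha|$.
\end{proof}

\begin{proposition}\label{lift}
Let $S$ be a differential $K$-algebra and $L$ a differential field extension of $K$. For every $K$-algebra homomorphism $\varphi:S\to L$ there is a differential $K$-algebra homomorphism $\Phi:S\to L[[\bt]]$ with $\Phi(s)(0)=\varphi(s)$ for all $s\in S$.
\end{proposition}

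\begin{proof}
Write $S=K\{x\}/I$ for a family $x=(x_i)$ of variables and a differential ideal $I$, and regard $\varphi$ as a map on $K\{x\}$. By \ref{interpolation} there is a family $f=(f_i)$ in $L[[\bt]]$ with $(\delta^\alpha f_i)(0)=\varphi(\delta^\alpha x_i)$ for all $\alpha,i$. Then $P(f)(0)=\varphi(P)$ for all $P\in K\{x\}$, since both sides are $K$-algebra homomorphisms and they agree on the $\delta^\alpha x_i$. For $P\in I$ we get $(\delta^\alpha P(f))(0)=\varphi(\delta^\alpha P)=0$ for all $\alpha$, so $P(f)=0$ by the uniqueness in \ref{interpolation}. Thus $P\mapsto P(f)$ induces $\Phi$.
\end{proof}

\noindent
The choice of $f$ was forced, so $\Phi$ is unique. It is therefore the twisted Taylor morphism of \cite[3.4]{LST}. We can now prove the Theorem from the introduction.

\begin{theorem}\label{main}
Let $K$ be large and e.c.\ as a field in a field $L$, and let $S$ be a differentially finitely generated $K$-algebra with a $K$-algebra homomorphism $S\to L$. Then $S$ has a $K$-point, and there is a differential $K$-algebra homomorphism $S\to K[[\bt]]$.
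\end{theorem}

\begin{proof}
By \ref{ultra} we may replace $L$ by an ultrapower of $K$, which is a differential field extension of $K$. By \ref{lift} there is a differential $K$-algebra homomorphism $S\to L[[\bt]]$. Since $K$ is e.c.\ in $L((\bt))$ as a field by \ref{ultra}, the image of $S$ has a $K$-point by \ref{points}(i). Hence $S$ has a $K$-point, and \ref{lift} lifts it to $K[[\bt]]$.
\end{proof}

\section{Characterisations of differential largeness}

\begin{definition}[{\cite[4.2]{LST}}]
$K$ is \textbf{differentially large} if it is a large field and is e.c.\ as a differential field in each differential field extension in which it is e.c.\ as a field.
\end{definition}

\noindent
The conditions below are numbered as in \cite[4.3]{LST}.

\begin{theorem}\label{char}
The following are equivalent for a differential field $K$.
\begin{enumerate}[(i),itemsep=.5ex]
\item $K$ is differentially large.
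\item As a differential field, $K$ is e.c.\ in $K((\bt))$.
\item As a differential field, $K$ is e.c.\ in $K((\bt_1))\cdots((\bt_k))$ for all $k\geq1$, each $\bt_i$ being an $m$-tuple of variables.
\item $K$ is large, and a differentially finitely generated $K$-algebra has a differential $K$-point whenever it has a $K$-point.
\item $K$ is large, and a composite $K$-algebra has a differential $K$-point whenever $K$ is e.c.\ in it as a field.
\item All composite $K$-subalgebras of $K((\bt))$ have differential $K$-points.
\item $K$ is large, and a composite $K$-algebra $A[Y]$ has a differential $K$-point whenever $A$ has a $K$-point.
\item $K$ is large, and a composite $K$-algebra $A[Y]$ has a differential $K$-point whenever $A$ is smooth and has a $K$-point.
\item $K$ is large, and whenever $S=A[Y]$ is composite and $A$ has a smooth $K$-point, the differential $K$-points of $S$ are Kolchin dense; that is, no nonzero $s\in S$ is killed by all of them.
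\item $K$ is large, and $V(K)$ is Kolchin dense in $V$ whenever $V$ is a $K$-irreducible differential variety such that $\Jet_rV$ has a smooth $K$-point for infinitely many $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)\Ra(iii). By repeated use of \ref{ultra}, $K$ is e.c.\ in $K((\bt_1))\cdots((\bt_k))$ as a field, so (i) applies.

\smallskip\noindent
(iii)\Ra(ii) is the case $k=1$.

\smallskip\noindent
(ii)\Ra(iv). $K$ is large because it is e.c.\ in $K((t_1))\subseteq K((\bt))$. A $K$-point of $S$ lifts to a differential homomorphism $S\to K[[\bt]]$ by \ref{lift}, and the image has a differential $K$-point by \ref{points}(ii).

\smallskip\noindent
(iv)\Ra(i). If $K$ is e.c.\ in $L$ as a field, then every composite $K$-subalgebra of $L$ has a $K$-point by \ref{points}(i), hence a differential one. Apply \ref{points}(iii).

\medskip\noindent
Thus (i)--(iv) are equivalent. We turn to the conditions on composite algebras.

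\smallskip\noindent
(ii)$\Leftrightarrow$(vi) is \ref{points}(ii),(iii), and (v)\Ra(i) is \ref{points}(iii).

\smallskip\noindent
(iv)\Ra(vii). Extend the $K$-point of $A$ by sending $Y$ to $0$.

\smallskip\noindent
(iv)\Ra(ix). Let $0\neq s\in A[Y]$. By \ref{large}(iii), some $K$-point of $A$ does not kill all coefficients of $s$. As $K$ is infinite, it extends to a $K$-point of $S$ that does not kill $s$. Apply (iv) to $S_s$.

\smallskip\noindent
(vii)\Ra(viii) and (ix)\Ra(viii) are immediate.

\smallskip\noindent
(viii)\Ra(v). Let $K$ be e.c.\ as a field in $S=A[Y]$, and choose a nonzero $g\in A$ with $A_g$ smooth. Then $A_g$ has a $K$-point, so (viii) applies to $S_g=A_g[Y]$.

\medskip\noindent
Thus (i)--(ix) are equivalent. For the last condition we use \ref{jets}.

\smallskip\noindent
(i)\Ra(x). Let $a$ be a generic point of $V$. By \ref{large}(iii), $K$ is e.c.\ in the function fields of infinitely many jets, hence in their union $K\langle a\rangle$. By (i), it is e.c.\ in $K\langle a\rangle$ as a differential field. A nonempty $K$-open subset of $V$ contains $a$, so for some nonzero $s\in K\{a\}$ it contains the image of $a$ under every differential $K$-point of $K\{a\}_s$. Such points exist by \ref{points}(ii).

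\smallskip\noindent
(x)\Ra(v). Let $K$ be e.c.\ as a field in the composite algebra $S=K\{a\}$, and let $V$ be the affine differential variety with coordinate ring $S$. The coordinate ring of each $\Jet_rV$ is contained in $S$, so it has a smooth $K$-point by \ref{large}(iii). By (x), $V(K)$ is nonempty, which means that $S$ has a differential $K$-point.
\end{proof}

\section{Algebraic extensions}

\noindent
The next result is \cite[5.11]{LST}, where it is proved with the differential Weil descent functor. Condition \ref{char}(ii) reduces the descent to a substitution. We use one more fact about pure fields: algebraic extensions of large fields are large \cite[Proposition 1.2]{Pop}.

\begin{corollary}\label{algebraic}
Every algebraic extension $L$ of a differentially large field $K$ is differentially large.
\end{corollary}

\begin{proof}
We check \ref{char}(ii) for $L$. Let $\Sigma$ be a finite system of differential equations over $L$ with a solution $a$ in $L((\bt))$.

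Suppose first that $L$ has a finite basis $e_1,\dots,e_d$ over $K$. This is also a basis of $L((\bt))$ over $K((\bt))$. Substitute $\sum_k y_{ik}e_k$ for each unknown $x_i$ and expand in the basis. This turns $\Sigma$ into a system over $K$ that is solvable in $K((\bt))$, hence in $K$. So $\Sigma$ is solvable in $L$.

In general, let $K_1\subseteq L$ be a finite extension of $K$ containing the coefficients of $\Sigma$, and write $K_1\{a\}_h=A[Y]$ by \ref{structure}. Since $L$ is large, it is e.c.\ as a field in $L((\bt))$, so there is a $K_1$-algebra homomorphism $A\to L$. Its image lies in a finite extension $K_2\subseteq L$ of $K_1$. Sending $Y$ to $0$ and applying \ref{lift}, we obtain a solution of $\Sigma$ in $K_2[[\bt]]$. By the finite case there is one in $K_2$.
\end{proof}

\end{document}
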